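\documentclass[10pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\stag}{\textsf{STS}}
\newcommand{\mA}{\mathcal{A}}

\title{Near-Optimal Deterministic Bounds for\\
Non-Clairvoyant Kill-and-Restart Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-clairvoyant scheduling on a single machine, with the total
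weighted completion time objective, when an interrupted job loses all of its
progress. J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode placed the
best deterministic competitive ratio between $3$ and $1+3\sqrt3\approx6.196$.
We show that it lies between $5$ and $5.3$. The lower bound holds for unit
weights and comes from a multi-stage adversary that lets jobs finish at a
slowly increasing rate. The upper bound holds for arbitrary weights. It is
achieved by a cyclic strategy that raises its probing level after every
failure, by a factor that depends on the weight still unfinished. It follows
that the known $b$-scaling strategies are not optimal and that randomization
strictly helps. We do not determine the exact constant: our two bounds differ
by a factor of $1.06$.
\end{abstract}

\section{Introduction}

In \emph{non-clairvoyant scheduling}, the length of a job becomes known only
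when the job finishes. If preemption is free, the single-machine problem is
well understood: Round-Robin is $2$-competitive for total completion time, no
algorithm does better~\cite{MPT94}, and the guarantee extends to weighted
jobs~\cite{KC03}. Free preemption, however, requires the state of every
interrupted job to be stored. In the \emph{kill-and-restart}
model~\cite{SWW95}, nothing is stored. The scheduler may abort a job, but must
later run it again from the beginning. An aborted run, called a failed
\emph{probe}, yields only a lower bound on the length of the job.

J\"ager, Sagnol, Schmidt genannt Waldschmidt and Warode~\cite{JSSW23} initiated
the study of total weighted completion time in this model. They proved that no
deterministic strategy has a ratio below $3-2/(n+1)$ on $n\ge3$ jobs. They also
analyzed the \emph{$b$-scaling} strategy, which in round $k$ probes each
unfinished job $j$ for $w_jb^k$ time units. Its ratio is exactly
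\begin{equation}\label{eq:bscaling}
1+\frac{2b^{3/2}}{b-1},
\end{equation}
and the best base, $b=3$, gives $1+3\sqrt3\approx6.196$. A randomized variant
has ratio below $3.032$. To our knowledge, $3$ and $1+3\sqrt3$ are still the
best published deterministic bounds. They differ by more than a factor of two,
and they do not even show that randomization helps. This leads to the question
of this paper:
\begin{center}
\emph{What is the best competitive ratio of a deterministic kill-and-restart
strategy?\\ In particular, can $b$-scaling be beaten, and can a deterministic
strategy match the randomized ones?}
\end{center}

\subsection{Contributions}

We improve both bounds, the lower one by an adversary that follows the multi-stage viewpoint of Li,
Christianson and Li~\cite{LCL26}.

\begin{table}[h]
\centering
\caption{Deterministic competitive ratios for single-machine kill-and-restart
scheduling. The lower bounds use unit weights. The upper bounds allow arbitrary
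weights.}
\medskip
\begin{tabular}{@{}llll@{}}
\toprule
& \textbf{Lower Bound} & \textbf{Upper Bound} & \textbf{Gap Ratio}\\
\midrule
J\"ager et al.~\cite{JSSW23} & $3$ & $1+3\sqrt3\approx6.196$ & $\approx2.07$\\
This work & $5$ (Theorem~\ref{thm:lower}) & $5.3$ (Theorem~\ref{thm:upper})
& $1.06$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Competitive ratio.}
No deterministic strategy has a ratio below $5$ (Theorem~\ref{thm:lower}), and
a new strategy, \emph{Staggered Scaling} (\stag), is $5.3$-competitive
(Theorem~\ref{thm:upper}). This fully answers the second part of the question:
$b$-scaling is suboptimal for every $b$, and deterministic strategies are worse
than randomized ones by a factor of more than $1.64$
(Corollary~\ref{cor:main}). The first part is answered only to within $6\%$.
We do not claim that either bound is tight.

\paragraph{Technical contributions.}
For preemptive scheduling with predictions, Li et al.~\cite{LCL26} showed that
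an adversary gains by letting jobs finish before it cuts the remaining ones
down to what they have received. Their lower bound balances such attacks over
many stages, so that all are tight at once. Their upper bound compares an
execution with the instance of processing attained so far, using the concavity
of the offline optimum. Like theirs, our adversary lets jobs finish before it
fixes the rest, here in a model with restarts and
no predictions.

\textit{Lower bounds: from one stopping time to a rate of completions.}
The adversary of~\cite{JSSW23} fails all probes up to one moment and then fixes
the instance. Ours mixes failures and completions throughout. Against a cyclic
strategy, a constant rate of $\theta$ completions per failure is equally
effective at every stage and suggests the ratio $1+(1+\theta)^2/\theta$. We
raise $\theta$ slowly from almost $0$ to $2$, which removes the losses at both
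ends of the game. The minimum of the expression, at $\theta=1$, is $5$. One
quadratic potential proves this bound for all strategies, cyclic or not.

\textit{Upper bounds: reduction to the last failed probe.}
Our strategy spreads the known lower bounds of the jobs over a geometric range,
and restores this spread as jobs finish. We express its cost and the offline
cost through two functions. One counts the weight that is unfinished when the
probing level passes $x$. The other counts the weight that goes on to fail a
probe above level $x$. A single quadratic inequality between these functions
gives the ratio.

\subsection{Related Work}

\paragraph{Non-Clairvoyant Scheduling.}
The adversary that sets every unfinished job just above its known lower bound
goes back to Motwani, Phillips and Torng~\cite{MPT94}. They also studied
geometrically growing time slices. With free preemption, the ratio $2$ extends
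to release dates~\cite{JSSW23} and, without release dates, to unrelated
machines~\cite{JLZ26}. Consistency--robustness tradeoffs with predicted lengths
were obtained in~\cite{LCL26,BP26}.

\paragraph{Restarts and Search.}
Shmoys, Wein and Williamson~\cite{SWW95} introduced restarts for the makespan
objective. The closest work to ours is~\cite{JSSW23}, whose model we use. A
recent paper on lossy preemption~\cite{Lossy26} contains kill-and-restart as a
special case and treats weighted jobs on identical machines.

As noted in~\cite{JSSW23}, the problem resembles a search for one target on
each of $n$ rays. Until the first job finishes, \stag\ with unit weights is the
classical cyclic search strategy with exponentially growing
steps~\cite{Gal80,BCR93}. Changing the growth rate after a target is found is
an idea from multi-target ray searching~\cite{ALP14}. What is new here is the
weighted rule and its analysis for the sum of completion times.

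\section{Problem Formulation and Preliminaries}

\subsection{The Kill-and-Restart Model}

There are $n$ jobs, all available at time $0$. Job $j$ has a known weight
$w_j>0$ and an unknown length $p_j>0$. A \emph{probe} of an unfinished job $j$
has a length $u\in(0,\infty]$. If $p_j\le u$, the probe \emph{succeeds} and $j$
completes after $p_j$ time units. Otherwise the probe \emph{fails} after $u$
time units and its work is lost. The objective is $\sum_jw_jC_j$, where $C_j$
is the completion time of $j$. Equivalently, cost accrues at a rate equal to
the total unfinished weight.

Between consecutive completions, a deterministic strategy follows a plan of
probes in disjoint time intervals. The plan may depend on everything observed
so far. As in~\cite{JSSW23}, a plan may be infinite, and probes may accumulate
at time $0$. Without this, no deterministic strategy has a constant ratio,
because the scale of the instance is unknown.

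\begin{definition}[Competitive Ratio]
Let $\alg$ be the cost of a strategy and $\opt$ the optimal cost when all
lengths are known. The strategy is \textbf{$c$-competitive} if
$\alg\le c\cdot\opt$ on every instance, with any number of jobs.
\end{definition}

\subsection{The Offline Optimum}

Let $\rho_j=p_j/w_j$. Running the jobs in nondecreasing order of $\rho_j$ is
optimal~\cite{Smi56}. Summing over all ordered pairs $(j,k)$, including $j=k$,
we get
\begin{equation}\label{eq:opt}
\opt=\frac12\sum_{j,k}w_jw_k\min\{\rho_j,\rho_k\}+\frac12\sum_jw_jp_j .
\end{equation}
For unit weights we write $\opt(\mathbf p)$ for this value. If $G_x$ jobs have
length greater than $x$, then
\begin{equation}\label{eq:optunit}
\opt(\mathbf p)=\sum_{j\le k}\min\{p_j,p_k\}
=\int_0^\infty\frac{G_x(G_x+1)}2\,dx .
\end{equation}

\section{Lower Bounds}\label{sec:lb}

All weights in this section equal $1$. We first show why an attack at a single
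moment is too weak. We then define a multi-stage attack and prove that it
forces the ratio $5$.

\subsection{Warmup: Limits of a Single-Stage Attack}

A \emph{single-stage attack} fails every probe up to some point, and then sets
each length infinitesimally above the longest failed probe of that job. The
following strategy withstands it.

\begin{proposition}\label{prop:warmup}
Fix $L>0$. For each $i\in\mathbb Z$ in turn, probe job $i\bmod n$ for
$e^{Li/n}$ time units. As $n\to\infty$, the ratio of this strategy under any
single-stage attack tends to $1+L/(1-(1+L)e^{-L})$. For $L=9/5$ this is less
than $4.36$.
\end{proposition}

\begin{proof}
By scaling, let probe $0$ be the last one to fail. The lengths are then
$e^{-Lk/n}$ for $0\le k<n$, and the next $n$ probes complete the jobs shortest
first. Hence $\opt=\sum_{k<n}(k+1)e^{-Lk/n}$ and
$\alg=\opt+n\sum_{k\ge0}e^{-Lk/n}$. After division by $n^2$, the two terms of
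$\alg$ tend to $(1-(1+L)e^{-L})/L^2$ and $1/L$.
\end{proof}

\subsection{Designing a Multi-Stage Adversary}

We begin with an informal calculation that explains the construction. It is not
used in the proof. Suppose a strategy probes the jobs cyclically, with growing
probe lengths. Suppose the adversary lets $\theta$ jobs finish per failure, each
just above its known lower bound. Fix a threshold $x$, and let $N$ jobs be
unfinished when the probe length passes $x$. About $N/\theta$ failures are
still to come, and they cost about $N^2/(2\theta)$ per unit of $x$. About
$N/(1+\theta)$ jobs end up longer than $x$. They contribute
$N^2/(2(1+\theta)^2)$ both to $\opt$ and to the cost of the successful probes.
The ratio at threshold $x$ is therefore
\[
1+\frac{(1+\theta)^2}{\theta}\;\ge\;5 .
\]
This does not depend on $N$, so the strategy cannot escape by choosing the
stage at which it passes $x$.

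A constant $\theta$ does not give a proof. The game must open with a period
without completions, and it must stop while many jobs remain. A strategy could
concentrate its cost at either end. We therefore let $\theta$ grow slowly. We
also randomize the answers, so that a strategy cannot choose its job according
to the next answer.

Fix $\eps\in(0,\frac12]$ and let $n_0=\lceil40/\eps\rceil$. For
$n_0\le N\le n$ define
\[
\theta_N=\eps\Bigl(1+\sum_{i=N+1}^n\frac1i\Bigr),\qquad
\pi_N=\frac{\theta_N}{1+\theta_N},\qquad q_N=\frac1{1+\theta_N},
\]
where $n$ is the smallest integer for which $\theta_{n_0}\ge2$. Then
\begin{equation}\label{eq:theta}
\theta_n=\eps,\qquad\theta_{N-1}=\theta_N+\frac\eps N,\qquad
2\le\theta_{n_0}\le3 .
\end{equation}
At any time, let $N$ be the number of unfinished jobs. Let $\ell_j$ be the
larger of $1$ and the length of the longest failed probe of job $j$. A probe of
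$j$ is \emph{informative} if its length exceeds $\ell_j$.

\begin{definition}[Sweeping Attack]
The attack uses $n$ jobs. Probes that are not informative always fail.
\begin{enumerate}
\item \textbf{Opening.} Every probe that starts before time $T_0=2n/\eps$
fails.
\item \textbf{Sweep.} While $N>n_0$, an informative probe of job $j$, of length
$u$, succeeds with probability $\pi_N$, using a fresh coin. If it succeeds, then
$p_j=\min\{u,\ell_j+1\}$, and $\ell_j$ keeps its value.
\item \textbf{Freeze.} When $N$ reaches $n_0$, each unfinished job gets
$p_j=\ell_j+1$.
\end{enumerate}
\end{definition}

Each finite outcome of the coins defines an ordinary instance with
$\ell_j<p_j\le\ell_j+1$ for all $j$. On this instance a deterministic strategy
receives exactly the answers given above. We may therefore take expectations of
the inequality $\alg\le c\cdot\opt$, provided they are finite.

\begin{lemma}\label{lem:finite}
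Against a $5$-competitive deterministic strategy, the attack almost surely
reaches the freeze. All probes before the freeze have finite length, the sweep
has a finite expected number of informative probes, and $\E[\opt]<\infty$.
\end{lemma}

The proof is in Appendix~\ref{app:finite}.

\subsection{An Improved Lower Bound}

We analyze each threshold $x\ge1$ separately. The \emph{nominal length} of an
informative probe of $j$ is its length if it fails, and $\ell_j$ if it
succeeds. In both cases the probe lasts at least its nominal length. Define:
\begin{itemize}
\item $H$, the number of unfinished jobs with $\ell_j>x$;
\item $D$, the number of finished jobs with $\ell_j>x$;
\item $A$, the sum, over past informative probes of nominal length greater than
$x$, of the number of jobs that were unfinished during the probe.
\end{itemize}
Our potential is
\begin{equation}\label{eq:potential}
U=5\Bigl(\frac{D^2}2+DZ\Bigr)+\frac{\theta_NH^2}2+NH,
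\qquad\text{where } Z=H+q_N(N-H).
\end{equation}

\begin{lemma}\label{lem:drift}
For every $x\ge1$ and every informative probe in the sweep, conditional on the
past,
\[
\E[\Delta U]\le(1+2\eps)\,\E[\Delta A].
\]
\end{lemma}

\paragraph{Proof Sketch for Lemma~\ref{lem:drift}.}
Let the probe of $j$ have length $u$. If $u\le x$, the potential cannot grow. If
$\ell_j\le x<u$, the leading terms of the two sides are equal, for every value
of $\theta_N$. If $x<\ell_j$, the claim reduces to an affine inequality in $H$.
At $H=N$ this inequality is $(1-\theta_N)^2\ge0$, which is what fixes the
constant $5$. The full proof is in Appendix~\ref{app:drift}.

\begin{theorem}\label{thm:lower}
No deterministic kill-and-restart strategy is $c$-competitive for any $c<5$,
even if all weights equal $1$ and all lengths exceed $1$.
\end{theorem}

\begin{proof}
Let a strategy be $c$-competitive with $c<5$, and run the sweeping attack. Write
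$A_x,H_x,D_x,U_x$ for the values at the freeze, and let $G_x=H_x+D_x$.

At the start of the sweep, $D=0$ and $N=n$. Each job counted by $H$ has failed a
probe longer than $x$, so $A\ge nH$. Hence
$U=nH+\eps H^2/2\le(1+2\eps)A$ at that moment. For fixed $x$, the increments of
$U$ and $A$ are bounded, and the expected number of steps is finite. Summing
Lemma~\ref{lem:drift} over the steps gives
$\E[U_x]\le(1+2\eps)\E[A_x]$.

At the freeze we have $\theta_N\ge2$, $N\ge H_x$ and $Z\ge H_x$. Therefore
\[
U_x\ge5\Bigl(\frac{D_x^2}2+D_xH_x\Bigr)+2H_x^2
=\frac52G_x^2-\frac{H_x^2}2,
\]
and so
\begin{equation}\label{eq:perlevel}
\E\Bigl[\frac{G_x^2}2\Bigr]\le\frac{1+2\eps}5\,
\E\Bigl[A_x+\frac{H_x^2}2\Bigr].
\end{equation}

The cost incurred before the freeze is at least $\int_1^\infty A_x\,dx$. The
freeze occurs at a completion, so every remaining job must then be run from its
beginning. By~\eqref{eq:optunit},
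\begin{equation}\label{eq:alglower}
\alg\ge\int_1^\infty\Bigl(A_x+\frac{H_x^2}2\Bigr)dx .
\end{equation}
Since $p_j\le\ell_j+1$ and $\ell_j\ge1$, equation~\eqref{eq:optunit} also gives
\[
\opt\le\int_1^\infty\frac{G_x^2}2\,dx+\int_1^\infty\frac{G_x}2\,dx+n(n+1).
\]
Each job counted by $G_x$ failed a probe longer than $x$, so $A_x\ge n_0G_x$.
The second term is thus at most $\eps\cdot\alg$. No job finishes before $T_0$,
so $\alg\ge2n^2/\eps$, and the third term is at most $\eps\cdot\alg$ as well.
Together with \eqref{eq:perlevel} and \eqref{eq:alglower}, this yields
\[
\E[\opt]\le\frac{1+12\eps}5\,\E[\alg]\le\frac{(1+12\eps)\,c}5\,\E[\opt].
\]
By Lemma~\ref{lem:finite}, $0<\E[\opt]<\infty$. Hence $c\ge5/(1+12\eps)$, which
is false for small $\eps$.
\end{proof}

\section{Algorithms and Upper Bounds}\label{sec:ub}

We return to arbitrary weights. After defining the strategy, we express both
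costs as integrals over probing levels, and then compare the integrals.

\subsection{An Improved Algorithm: Staggered Scaling}

The $b$-scaling strategy probes all jobs of a round at the same level, so its
cost comes in bursts. Proposition~\ref{prop:warmup} suggests raising the level a
little after every probe instead. A fixed increment per probe is not enough,
because the number of unfinished jobs changes. We therefore make the increment
depend on the failed job's share of the unfinished weight. Throughout,
\[
\lambda=\tfrac85 .
\]

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{\stag: Staggered Scaling}\label{alg:sts}
\textbf{State:} a queue of the unfinished jobs, and a level $\tau>0$\;
\While{the queue is not empty}{
Let $j$ be the first job and $N$ the total weight in the queue, including $j$\;
$\tau'\gets\tau\cdot\exp(\lambda w_j/N)$\;
Probe $j$ for $N(\tau'-\tau)/\lambda$ time units\;
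\eIf{the probe succeeds}{
Remove $j$ from the queue\tcp*[r]{the level does not change}
}{
Move $j$ to the end of the queue and set $\tau\gets\tau'$\;
}
}
\end{algorithm}

Like $b$-scaling, the strategy starts with arbitrarily short probes. Let
$W=\sum_jw_j$. Until the first completion it makes passes indexed by
$k\in\mathbb Z$, and in pass $k$ it reaches job $j$ at level
\[
\exp\bigl(\lambda k+\lambda(w_1+\dots+w_{j-1})/W\bigr).
\]
The probes before any given pass have finite total length, and all sufficiently
early probes fail. So the execution is well defined, and every job fails at
least once. A pass without a completion multiplies the level by $e^\lambda$, so
every job eventually finishes. If a positive lower bound on the lengths is
known, the early probes can be skipped.

\subsection{Reduction to the Last Failed Probe}

Fix an instance. Let $\beta_j$ be the level when job $j$ completes. Let $N_j$ be
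the unfinished weight just before this completion, including $w_j$. For $x>0$
define
\[
N(x)=\sum_{j:\,\beta_j>x}w_j .
\]
This function is nonincreasing. The failed probes partition
$(0,\max_j\beta_j)$ into intervals $[\tau,\tau')$. On each interval, $N(x)$ is
the unfinished weight during that probe. If the probe belongs to job $k$, then
\begin{equation}\label{eq:oneprobe}
\int_\tau^{\tau'}\frac{N(x)}{\lambda x}\,dx=w_k,
\qquad
\int_\tau^{\tau'}\frac{N(x)}{\lambda}\,dx=\text{the length of the probe}.
\end{equation}

We spread each job over an interval of labels. Job $j$ receives
$J_j=(N_j-w_j,N_j]$. These intervals partition $(0,W]$, and jobs that finish
earlier have larger labels.

\begin{definition}[Entry and Exit Levels]
For $g\in J_j$, the \textbf{exit level} is $\beta(g)=\beta_j$. The
\textbf{entry level} is the unique $\alpha(g)\in(0,\beta(g))$ with
\begin{equation}\label{eq:alpha}
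\int_{\alpha(g)}^{\beta(g)}\frac{N(x)}{\lambda x}\,dx=g .
\end{equation}
Let $G(x)$ be the measure of $\{g:\alpha(g)>x\}$.
\end{definition}

The entry level exists because $N(x)=W$ near $0$, where the integral diverges.

\begin{lemma}\label{lem:levels}
The functions $\alpha$ and $\beta$ are nonincreasing. Up to endpoints,
$\{\alpha>x\}=(0,G(x))$ and $\{\beta>x\}=(0,N(x))$, with $G(x)\le N(x)$.
Moreover, $\int_{J_j}\alpha(g)\,dg<p_j$ for every job $j$.
\end{lemma}

\begin{proof}
The level never decreases over time, so $\beta$ is nonincreasing in $g$. If
$g<g'$ and $\alpha(g)<\alpha(g')$, the interval in~\eqref{eq:alpha} for $g'$
lies inside the one for $g$. This gives $g'\le g$, a contradiction. So $\alpha$
is nonincreasing, and the claims about the two sets follow.

Let the last failed probe of $j$ raise the level from $\tau$ to $\tau'$. Before
$j$ is probed again, every other job in the queue is probed exactly once. Those
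that fail are exactly the jobs that finish after $j$, and their total weight is
$N_j-w_j$. By~\eqref{eq:oneprobe}, the integral of $N(x)/(\lambda x)$ is
$N_j-w_j$ over $[\tau',\beta_j]$ and $N_j$ over $[\tau,\beta_j]$. Hence $\alpha$
maps $J_j$ onto $[\tau,\tau')$, with $|dg|=N(x)\,dx/(\lambda x)$. It follows that
\[
\int_{J_j}\alpha(g)\,dg=\int_\tau^{\tau'}\frac{N(x)}\lambda\,dx .
\]
This is the length of a failed probe of $j$, so it is less than $p_j$.
\end{proof}

The entry levels thus record what is known about a job before its last probe.
The job may be longer than this, and the function $E$ below accounts for the
excess. Integrals in $x$ run over $(0,\infty)$ unless limits are shown.

\begin{lemma}\label{lem:reduction}
There is a function $E(x)\ge0$ such that
\begin{align}
\opt&\ge\frac12\int(G+E)^2\,dx+\frac12\sum_jw_jp_j,\label{eq:redopt}\\
\alg&\le\int\Bigl(\frac{N^2}\lambda+\frac{G^2}2+NE-\frac{E^2}2\Bigr)dx
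+\Bigl(1+\frac\lambda2\Bigr)\sum_jw_jp_j.\label{eq:redalg}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma_j=\min\{\rho_j,\beta_j\}$. By Lemma~\ref{lem:levels}, the mean of
$\alpha$ on $J_j$ is at most $\sigma_j$. So some convex combination of $\alpha$
and $\beta$ has mean exactly $\sigma_j$ on $J_j$. Doing this for each job gives
a function $f$ on $(0,W]$ with $\alpha\le f\le\beta$. The set $\{f>x\}$ contains
$(0,G(x))$ and lies in $(0,N(x)]$. Write its measure as $G(x)+E(x)$.

\emph{The optimum.} The mean of a minimum is at most the minimum of the means.
Therefore
\[
\int(G+E)^2\,dx=\iint\min\{f(g),f(g')\}\,dg\,dg'
\le\sum_{j,k}w_jw_k\min\{\sigma_j,\sigma_k\}.
\]
Since $\sigma_j\le\rho_j$, equation~\eqref{eq:opt} gives~\eqref{eq:redopt}.

\emph{Failed probes.} A probe costs its duration times the unfinished weight. By
\eqref{eq:oneprobe}, the failed probes cost exactly $\int N^2/\lambda\,dx$.

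\emph{Successful probes.} The successful probe of $j$ costs
\[
N_jp_j=N_jw_j\sigma_j+N_jw_j(\rho_j-\sigma_j).
\]
We have $N_j\le g+w_j$ on $J_j$, so the first term is at most
$\int_{J_j}gf(g)\,dg+w_jp_j$. The second term vanishes unless
$\sigma_j=\beta_j$. Put $z=\lambda w_j/N_j$. The probe succeeded, so
$\rho_j\le\beta_j(e^z-1)/z$. Since
\[
\frac z{e^z-1}+\frac z2=\frac z2\coth\frac z2\ge1,
\]
we get $\rho_j-\beta_j\le\rho_jz/2$. The second term is thus at most
$\frac\lambda2w_jp_j$.

Finally,
\[
\int_0^Wgf(g)\,dg=\int\int_{\{f>x\}}g\,dg\,dx
\le\int\Bigl(\frac{G^2}2+NE-\frac{E^2}2\Bigr)dx,
\]
because the inner integral is largest when the additional labels, of measure
$E$, form the interval $(N-E,N)$. Adding the three contributions
proves~\eqref{eq:redalg}.
\end{proof}

\subsection{A Nearly-Optimal Upper Bound for Arbitrary Weights}

It remains to show that $G$ cannot be much smaller than $N$ on average. This can
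fail at a single level, since almost all jobs may finish right after that level
is passed. The next lemma shows that it holds after integration.

\begin{lemma}\label{lem:window}
On every instance,
\[
\int\Bigl(\frac{22}{15}N^2-2NG-\frac43G^2\Bigr)dx\le0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levels}, the conditions $\alpha(g)<x<\beta(g)$ and
$G(x)<g<N(x)$ agree up to a null set. Changing the order of integration gives
\begin{equation}\label{eq:fubini}
\begin{gathered}
\int N^2\,dx=\int_0^W2g\,\beta(g)\,dg,\qquad
\int G^2\,dx=\int_0^W2g\,\alpha(g)\,dg,\\
\int(N-G)^2\,dx=\int_0^W2\int_{\alpha(g)}^{\beta(g)}\bigl(N(x)-g\bigr)\,dx\,dg .
\end{gathered}
\end{equation}
Fix $g$, abbreviate $\alpha=\alpha(g)$ and $\beta=\beta(g)$, and let
$t=\ln(\beta/\alpha)>0$. By~\eqref{eq:alpha},
\[
\int_\alpha^\beta\bigl(N(x)-g\bigr)\frac{dx}x=g(\lambda-t).
\]
The function $N(x)-g$ is nonincreasing and $x$ is increasing. Chebyshev's
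integral inequality, for the probability measure $dx/(tx)$ on $(\alpha,\beta)$,
yields
\[
\int_\alpha^\beta\bigl(N(x)-g\bigr)\,dx\le g(\lambda-t)\,\frac{\beta-\alpha}t
=g\alpha\Bigl(\lambda\,\frac{e^t-1}t-e^t+1\Bigr).
\]
In Appendix~\ref{app:scalar} we verify that
\begin{equation}\label{eq:scalar}
\frac{e^t-1}t\le\frac56+\frac{e^t}3\qquad\text{for all }t>0 .
\end{equation}
With $\lambda=\frac85$ and $\alpha e^t=\beta$, the previous bound is therefore at
most $g(\frac73\alpha-\frac7{15}\beta)$. Substituting into~\eqref{eq:fubini}
gives
\[
\int(N-G)^2\,dx\le\frac73\int G^2\,dx-\frac7{15}\int N^2\,dx,
\]
which is the claim.
\end{proof}

\begin{theorem}\label{thm:upper}
Algorithm \stag\ is $5.3$-competitive for total weighted completion time, for
every number of jobs and all positive weights.
\end{theorem}

\begin{proof}
We have $1/\lambda=0.625$ and $1+\lambda/2=1.8<5.3/2$. Lemma~\ref{lem:reduction}
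therefore gives
\[
5.3\,\opt-\alg\ge\int\Bigl(2.15\,G^2-0.625\,N^2+E(5.3\,G-N)+3.15\,E^2\Bigr)dx .
\]
Add $27/40$ times the nonpositive integral of Lemma~\ref{lem:window} to the
right-hand side. The integrand becomes $F+E(5.3\,G-N)+3.15\,E^2$, where
\[
F=0.365\,N^2-1.35\,NG+1.25\,G^2=1.25\,(G-0.54\,N)^2+0.0005\,N^2 .
\]
All of these decimals are exact. If $5.3\,G\ge N$, each of the three terms is
nonnegative. Otherwise $G<0.2\,N$, so $F\ge1.25\cdot0.34^2N^2>0.14\,N^2$, while
\[
E(5.3\,G-N)+3.15\,E^2\ge-EN+3.15\,E^2\ge-\frac{N^2}{12.6}\ge-0.08\,N^2 .
\]
In both cases the integrand is nonnegative. Hence $\alg\le5.3\,\opt$.
\end{proof}

\begin{corollary}\label{cor:main}
With or without weights, the optimal deterministic ratio lies in $[5,5.3]$. No
$b$-scaling strategy is optimal. The optimal deterministic ratio exceeds the
optimal randomized ratio, against an oblivious adversary, by a factor of more
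than $1.64$.
\end{corollary}

\begin{proof}
The first claim is Theorems~\ref{thm:lower} and~\ref{thm:upper}. J\"ager et
al.~\cite{JSSW23} show that $b$-scaling approaches the ratio~\eqref{eq:bscaling}
on unit-weight instances, and this ratio is at least $1+3\sqrt3>5.3$. They also
give a randomized strategy with ratio below $3.032$, and $5/3.032>1.64$.
\end{proof}

\section{Conclusion and Future Directions}

We have narrowed the deterministic competitive ratio of single-machine
kill-and-restart scheduling from $[3,6.197]$ to $[5,5.3]$. Both bounds turn on
the jobs that finish along the way. The adversary uses them to make earlier
probes wasteful, and the strategy responds by raising its level faster as the
unfinished weight falls.

The exact ratio remains open, and there is room on both sides. Our adversary
chooses its success probability from the number of unfinished jobs alone, and
one with more memory may force a ratio above $5$. Our upper bound loses in the
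application of Chebyshev's inequality, and \stag\ itself need not be optimal. It
would also be interesting to know whether weights change the optimal ratio, and
whether staggering helps with release dates, parallel machines or lossy
preemption.

\appendix

\section{Proofs for Section~\ref{sec:lb}}

\subsection{Proof of Lemma~\ref{lem:finite}}\label{app:finite}

\begin{proof}
Before the freeze, the answers given so far are consistent with every instance
that keeps the lengths of the finished jobs and has $p_j>\ell_j$ for the others.

\paragraph{Step 1: The attack is well defined.}
The current plan must contain a further informative probe. Otherwise the
strategy never finishes the instance in which all unfinished jobs have
$p_j=\ell_j+1$. Informative probes are disjoint and longer than $1$. So there is
a first one, and only finitely many start before $T_0$.

Suppose a probe before the freeze has infinite length. Give its job the length
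$P$, and every other unfinished job the length $\ell_j+1$. As $P\to\infty$, we
have $\alg\ge n_0P$ and $\opt=P+O(1)$. Since $n_0>5$, this contradicts
$5$-competitiveness.

For $n_0<N\le n$, let $K_N$ be the number of failed informative probes in the
sweep while $N$ jobs are unfinished. These variables are independent, and
$\Pr[K_N\ge k]=q_N^k$ with $q_N\le1/(1+\eps)$. So the sweep ends almost surely,
and its expected number of informative probes is finite.

\paragraph{Step 2: The optimum grows slowly.}
Let $L_k=\opt(\boldsymbol\ell)$ after the $k$-th informative probe of the sweep.
The initial value $L_0$ is finite and deterministic. For $k\ge1$, let $T_k$ be
the time at which the $k$-th probe ends. Complete the instance at that time by
setting $p_j=\ell_j+1$ for the unfinished jobs. All lengths are then at most
$2\ell_j$, and at least $n_0$ jobs are unfinished throughout $[0,T_k]$. By
$5$-competitiveness,
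\[
n_0T_k\le5\cdot2L_k .
\]
A success does not change $\boldsymbol\ell$. A failure raises one coordinate.
By~\eqref{eq:optunit}, this raises $\opt(\boldsymbol\ell)$ by at most
$\sum_j\ell_j$, taken with the new values. Each $\ell_j>1$ is the length of a
different failed probe, so $\sum_j\ell_j\le n+T_k\le2T_k$. Hence
\[
L_k-L_{k-1}\le\frac{20}{n_0}L_k\le\frac\eps2L_k .
\]
Each failure therefore multiplies $\opt(\boldsymbol\ell)$ by at most
$r=1/(1-\eps/2)$. For $\eps\le\frac12$ we have $r<1+\eps$, so $rq_N<1$ and
$\E[r^{K_N}]<\infty$. The final lengths are at most $2\ell_j$, and thus
\[
\E[\opt]\le2L_0\prod_{N=n_0+1}^n\E\bigl[r^{K_N}\bigr]<\infty .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:drift}}\label{app:drift}

\begin{proof}
Write $\theta,\pi,q$ for $\theta_N,\pi_N,q_N$, so that $\pi=\theta q$. After a
success, $\theta$ grows by $\eps/N$ and $q$ decreases. We use $0\le H\le N$,
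$\theta\le3$ and $\eps N\ge40$. Let the probe be of job $j$ and have length
$u>\ell_j$. Both $j$ and $u$ are fixed before the coin is tossed.

First consider a success with $\ell_j\le x$. Then $H\le N-1$, the values of $H$,
$D$ and $A$ stay the same, and $N$ drops by one. The new value of $Z$ is at most
$H+q(N-1-H)=Z-q$. Hence
\begin{equation}\label{eq:lowsuccess}
\Delta U\le-5Dq+\frac{\eps H^2}{2N}-H\le-5Dq+\frac{\eps H}2-H .
\end{equation}

\paragraph{Case 1: $u\le x$.}
A failure changes none of $N,H,D,A$. A success has $\Delta U\le0$
by~\eqref{eq:lowsuccess}. So $\E[\Delta U]\le0=\E[\Delta A]$.

\paragraph{Case 2: $\ell_j\le x<u$.}
A failure increases $H$ by $1$, $Z$ by $\pi$, and $A$ by $N$. It gives
\[
\Delta U=5D\pi+\theta\bigl(H+\tfrac12\bigr)+N .
\]
We average this with~\eqref{eq:lowsuccess}, using the weights $q$ and $\pi$. The
terms in $D$ cancel, and so do $q\theta H$ and $-\pi H$. What remains is
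\[
\E[\Delta U]\le q\Bigl(N+\frac\theta2+\frac{\theta\eps H}2\Bigr)
\le qN\Bigl(1+\frac\eps2+\frac{3\eps}2\Bigr)=(1+2\eps)\,\E[\Delta A].
\]

\paragraph{Case 3: $x<\ell_j$.}
Both outcomes increase $A$ by $N$. A failure leaves $U$ unchanged. A success
changes $(N,H,D)$ to $(N-1,H-1,D+1)$, and the new value of $Z$ is at most $Z-1$.
The three parts of~\eqref{eq:potential} then change as follows:
\begin{align*}
\Delta\Bigl(\frac{D^2}2+DZ\Bigr)&\le D+\frac12+(D+1)(Z-1)-DZ=Z-\frac12,\\
\Delta\Bigl(\frac{\theta H^2}2\Bigr)
&=\frac\theta2-\theta H+\frac{\eps(H-1)^2}{2N}
\le\frac\theta2-\theta H+\frac{\eps N}2,\\
\Delta(NH)&=1-N-H .
\end{align*}
The constant terms in $\Delta U$ sum to $-\frac52+\frac\theta2+1\le0$. Therefore
\[
\E[\Delta U]\le\pi\bigl(5Z-(1+\theta)H-N\bigr)+\frac{\eps N}2 .
\]
The first term on the right is affine in $H$, so it suffices to bound it at
$H=0$ and $H=N$. At $H=0$ we have $Z=qN$, and the term equals
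\[
(4\pi-5\pi^2)N\le\tfrac45N .
\]
At $H=N$ we have $Z=N$, and the term equals
\[
\frac{\theta(3-\theta)}{1+\theta}\,N
=\Bigl(1-\frac{(1-\theta)^2}{1+\theta}\Bigr)N\le N .
\]
Hence $\E[\Delta U]\le(1+\eps/2)N\le(1+2\eps)\,\E[\Delta A]$.
\end{proof}

\section{Proofs for Section~\ref{sec:ub}}

\subsection{Proof of Inequality~\eqref{eq:scalar}}\label{app:scalar}

\begin{proof}
We must show that $3(e^t-1)/t-e^t\le\frac52$ for $t>0$. Expanding both terms,
\[
\frac{3(e^t-1)}t-e^t=\sum_{k\ge0}\frac{(2-k)\,t^k}{(k+1)!}\le2+\psi(t),
\qquad
\psi(t)=\frac t2-\frac{t^3}{24}-\frac{t^4}{60}-\frac{t^5}{240},
\]
since all omitted terms are negative. The function $\psi$ is concave for
$t\ge0$, and
\[
\psi'(t)=\frac12-\frac{t^2}8-\frac{t^3}{15}-\frac{t^4}{48}.
\]
Direct evaluation gives $\psi'(\frac43)>0.05$, $-0.008<\psi'(\frac75)<0$ and
$\psi(\frac75)<0.4993$. So the maximum of $\psi$ lies in $[\frac43,\frac75]$.
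The tangent at $\frac75$ bounds this maximum by
$0.4993+0.008/15<\frac12$.
\end{proof}

\end{document}
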